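\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\C{{\mathcal C}}
\def\O{{\mathcal O}}
\def\Num{\operatorname{Num}}

\begin{document}

\title[A short proof of the Knutsen--Lopez vanishing theorem]{A short proof of the Knutsen--Lopez \\
vanishing theorem on K3 or Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen and Lopez determined the effective line bundles $L$ with $L^2 \geq 0$ and $H^1(L) \neq 0$ on a K3 or
Enriques surface. We show that their list can be read off from one decomposition of a divisor in
$|L - K_X|$, with no reduction to the nef case and no appeal to another vanishing theorem.
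\end{abstract}

\maketitle

\section{Introduction}

\noindent On a K3 or Enriques surface, Riemann--Roch counts the sections of an effective line bundle $L$ up to
the error term $h^1(L)$. The classical vanishing theorems dispose of this term when $L$ is big and nef, but it
vanishes for many other line bundles too. Knutsen and Lopez \cite{kl} found the exact criterion, and the
purpose of this note is to give a more direct proof of it.

\noindent All surfaces are smooth, complex and projective, and we keep the notation of \cite{kl}.

\begin{defn}
The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence, and $D > 0$ means that $D$ is
effective and nonzero. A divisor is {\bf primitive} if its class in the lattice $\Num(X)$ is not divisible by
any integer $k \geq 2$.
\end{defn}

\begin{main}[Knutsen--Lopez]
Let $L > 0$ be a line bundle with $L^2 \geq 0$ on a K3 or Enriques surface $X$. The group $H^1(L)$ is nonzero
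exactly in the following cases, in which $E > 0$ denotes a nef and primitive divisor with $E^2 = 0$:
\begin{itemize}
\item[(i)] $L \sim nE$ with $n \geq 2$;
\item[(ii)] $X$ is an Enriques surface and $L \sim nE + K_X$ with $n \geq 3$;
\item[(iii)] $\Delta.L \leq -2$ for some divisor $\Delta > 0$ with $\Delta^2 = -2$.
\end{itemize}
In case {\rm (i)}, $h^1(L)$ equals $n - 1$ on a K3 surface and $\lfloor \frac{n}{2} \rfloor$ on an Enriques
surface. In case {\rm (ii)} it equals $\lfloor \frac{n-1}{2} \rfloor$.
\end{main}

\noindent The substance of the theorem is that the list is complete. The proof of this in \cite{kl}, the only
earlier one known to us, has two stages. The nef case is deduced from Ramanujam's lemma on $1$-connected
divisors \cite{ra} and the Hodge index theorem. The general case is then reduced to the nef one by subtracting
$(-2)$-curves from $L$ one at a time. This requires showing that each subtraction preserves $h^1$, that it
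preserves the failure of (iii), and that it cannot produce a nef line bundle.

\noindent Here the second stage disappears, and Ramanujam's lemma need not be quoted. We cut a divisor in
$|L - K_X|$ into pieces that carry only constant functions and meet each other nonpositively. Either some piece
has square $-2$, and it is the divisor $\Delta$ we are looking for, or the Hodge index theorem puts all the
pieces on one isotropic ray.

\noindent The decomposition itself (Lemma \ref{pieces}, proved in full below) is not new. It is a weak form of
Konno's decomposition into chain-connected curves \cite[Cor.~1.7]{ko}, and its proof is a standard argument
for Ramanujam's lemma. Chain-connected curves have been applied to vanishing theorems on normal surfaces by
Enokizono \cite{en}. Our contribution is the observation that such a decomposition gives the whole list at
once. For the easy implication from (iii) to $H^1(L) \neq 0$ we use the Riemann--Roch comparison of \cite{kl}.

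\section{Proof of the Theorem}

\noindent We begin with the decomposition, which exists on every surface.

\begin{lemma}
\label{pieces}
Every divisor $D > 0$ is a sum $A_1 + \dots + A_r$ of divisors $A_i > 0$ such that $h^0(\O_{A_i}) = 1$ for all
$i$ and $A_i.A_j \leq 0$ for all $i \neq j$.
\end{lemma}

\begin{proof}
Choose $A_1$ maximal among the divisors $0 < A \leq D$ with $h^0(\O_A) = 1$; any prime component of $D$ is such
a divisor. If a prime component $\Gamma$ of $D - A_1$ had $A_1.\Gamma > 0$, the first term of
\[ 0 \longrightarrow \O_{\Gamma}(-A_1) \longrightarrow \O_{A_1 + \Gamma} \longrightarrow \O_{A_1}
\longrightarrow 0 \]
would have no sections, giving $h^0(\O_{A_1 + \Gamma}) = 1$ against maximality. Thus $A_1.B \leq 0$ whenever
$0 \leq B \leq D - A_1$. Now repeat with $D - A_1$, unless it is zero.
\end{proof}

\noindent From now on $X$ is a K3 or Enriques surface. Thus $K_X \equiv 0$, $h^1(\O_X) = 0$, $\chi(\O_X)$ is $2$
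or $1$ respectively, and every numerically trivial line bundle is $\O_X$ or $K_X$. Fix an ample divisor $H$ and
put
\[ \C = \{ x \in \Num(X) \otimes \RR \; : \; x^2 \geq 0, \ x.H > 0 \}, \]
so that $L \in \C$. By the Hodge index theorem, in suitable coordinates $x = (x_0, x')$ the intersection form is
$x_0 y_0 - \langle x', y' \rangle$ and $\C = \{ x \neq 0 : x_0 \geq |x'| \}$. Hence Cauchy--Schwarz gives the
familiar fact that, for $x, y \in \C$,
\begin{equation}
\label{hodge}
x.y \geq 0, \ \text{with equality only if $x$ and $y$ lie on the same isotropic ray.}
\end{equation}
A divisor $M \in \C$ has $(K_X - M).H < 0$, so $h^2(M) = 0$ and Riemann--Roch reads
\begin{equation}
\label{rr}
h^0(M) - h^1(M) = \chi(M) = \tfrac{1}{2} M^2 + \chi(\O_X) > 0.
\end{equation}

\begin{proof}[Proof of the Theorem]
{\it The values in {\rm (i)} and {\rm (ii)}.} This routine count is left to the reader in \cite{kl}. We recall
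the classical description of a nef and primitive $E > 0$ with $E^2 = 0$. There is an elliptic fibration
$X \to \PP^1$ whose general fibre $F$ satisfies $F \sim E$ on a K3 surface \cite[Ch.~2, Prop.~3.10]{hu} and
$F \sim 2E$ on an Enriques surface; in the latter case there are exactly two multiple fibres, $2E$ and $2E'$,
and $E' \sim E + K_X$ (\cite[VIII.17]{bhpv}, \cite[Ch.~2]{cdl}). If $V \geq 0$ is supported in fibres and
contains no whole fibre, then $h^0(kF + V) = k + 1$ for $k \geq 0$, because a rational function with poles only
along fibres comes from $\PP^1$. On a K3 surface $nE \sim nF$. On an Enriques surface $nE$ and
$nE + K_X \sim (n-1)E + E'$ are equivalent to divisors $kF + V$ with $0 \leq V \leq E + E'$, where
$k = \lfloor \frac{n}{2} \rfloor$ and $k = \lfloor \frac{n-1}{2} \rfloor$ respectively. By \eqref{rr}, the
stated formulas for $h^1(L)$ hold for every $n \geq 1$. They are positive exactly in the stated ranges.

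\smallskip
\noindent {\it Case {\rm (iii)} gives $H^1(L) \neq 0$.} Here $(L - \Delta)^2 \geq L^2 + 2 > 0$, so one of
$\pm(L - \Delta)$ lies in $\C$. Since $L.(L - \Delta) > 0$, it is $L - \Delta$, by \eqref{hodge}. Then
\eqref{rr} gives $h^0(L) \geq h^0(L - \Delta) \geq \chi(L - \Delta) > \chi(L)$, that is, $h^1(L) > 0$.

\smallskip
\noindent {\it The list is complete.} Suppose that $h^1(L) > 0$. By \eqref{rr} there is a divisor $D > 0$ in
$|L - K_X|$. Write $D = A_1 + \dots + A_r$ as in Lemma \ref{pieces}. The ideal sheaf sequence of $D$ and Serre
duality give $h^0(\O_D) = 1 + h^1(-D) = 1 + h^1(L) > 1$, so $r \geq 2$. Moreover, as $L \equiv D$, the lemma and
adjunction give
\[ A_i.L \ \leq \ A_i^2 \ = \ 2h^1(\O_{A_i}) - 2 \qquad \text{for all } i. \]
If some $A_i^2$ is negative, it equals $-2$, and (iii) holds with $\Delta = A_i$.

\noindent Otherwise all the $A_i$ belong to $\C$. As $r \geq 2$ and $A_i.A_j \leq 0$ for $i \neq j$, by
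\eqref{hodge} they lie on one isotropic ray. Let $E$ represent the primitive class on this ray; by \eqref{rr}
we may take $E > 0$. Then $L \equiv nE$ with $n \geq r \geq 2$. If $E$ is nef, then $L \sim nE$ or
$L \sim nE + K_X$, and the values found above put us in case (i) or (ii). If $E$ is not nef, some prime
component $\Gamma$ of $E$ has $\Gamma.E < 0$. Then $\Gamma^2 < 0$, so $\Gamma^2 = -2$ by adjunction, and
$\Gamma.L \leq -n \leq -2$. This is case (iii).
\end{proof}

\begin{rem}
It is asked in \cite[Rem.~2.3]{kl} whether the divisor $\Delta$ in (iii) can always be taken to be a chain of
rational curves. It cannot. Let $X$ be the minimal resolution of the quartic
$w^2x^2 + w(y^3 + z^3) + f_4(x,y,z) = 0$, with $f_4$ general, whose only singular point is of type $D_4$. Let $N$
be the pull-back of a plane section and let $R_0, \dots, R_3$ be the exceptional curves, $R_0$ being the central
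one. Put $\Delta = R_0 + \dots + R_3$ and $L = N + \Delta$. Then $L^2 = 2$ and $\Delta.L = \Delta^2 = -2$, so
$H^1(L) \neq 0$. But $L$ has degree $-1$ on the pairwise disjoint curves $R_1, R_2, R_3$ and positive degree on
every other irreducible curve. No two of $R_1, R_2, R_3$ can be consecutive in a chain, so $L$ has degree at
least $-1$ on every chain.
\end{rem}

\end{document}
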